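\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}[1]{\noindent{\bf Proof#1}\hspace{1mm}}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The chromatic number of string graphs with large clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fox and Pach proved that every $K_t$-free intersection graph of $n$ curves in the plane has chromatic number at most $(\log n)^{O(\log t)}$. We improve this bound to $(\log n)^{O(1+\log t/\log\log\log n)}$. More precisely, (i) we determine the largest possible chromatic number, up to a constant factor in the exponent, for all $\log\log n\le t\le n^{1/16}$; and (ii) we find the optimal trade-off in the lopsided Erd\H os--Hajnal theorem for string graphs.
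\end{abstract}

\section{Introduction}

A {\em string graph} is the intersection graph of a finite family of plane curves, its {\em strings}. Let $f(n,t)$ be the largest chromatic number of a $K_t$-free string graph on $n$ vertices. Pawlik et al.~\cite{PKK} showed that $f(n,3)$ is unbounded, and Krawczyk and Walczak~\cite{KW} proved that $f(n,t)=\Omega_t((\log\log n)^{t-2})$ for fixed $t$.\footnote{Logarithms are binary. The letters $c$ and $C$ denote positive absolute constants which may change from line to line. Inessential rounding is ignored.}

Using a separator theorem of Matou\v sek~\cite{M}, Fox and Pach~\cite{FP14} proved that $f(n,t)\le(\log n)^{O(\log t)}$. Later, Lee~\cite{Lee} found optimal separators, and Tomon~\cite{To} proved the Erd\H os--Hajnal conjecture for string graphs. Building on both results, Fox, Pach, and Suk~\cite{FPS} obtained independent sets of size $n/t^{O(\lambda)}$, where
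$$\lambda=\log\frac{\log n}{\log t}.$$
To our knowledge, this is the best published estimate. For $\log t\le(\log n)^{0.99}$, it differs from the bound in~\cite{FP14} only in the constant factor of the exponent. We improve the order of magnitude of the exponent.

\begin{theorem}\label{thm1}
Every $K_t$-free string graph on $n\ge2^{16}$ vertices has chromatic number at most
$$(\log n)^{C\left(1+\frac{\log t}{\log\log\log n}\right)}.$$
\end{theorem}

In particular, the chromatic number is polylogarithmic as long as $t\le(\log\log n)^{O(1)}$. From $t=\log\log n$ on, we obtain the correct order of the exponent.

\begin{theorem}\label{thm2}
If $n\ge 2^{16}$ and $\log\log n\le t\le n^{1/16}$, then $f(n,t)=t^{\Theta(\lambda/\log\lambda)}$.
\end{theorem}

Both upper bounds follow from the next inequality between the independence number $\alpha$ and the clique number $\omega$, which is the main contribution of this paper.

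\begin{theorem}\label{thm3}
Let $0<\eta\le1/16$ and $g(\eta)=C\log(1/\eta)/\log\log(1/\eta)$. Every string graph $G$ on $n$ vertices satisfies $\alpha(G)\ge n^{1-\eta}\omega(G)^{-g(\eta)}$.
\end{theorem}

The matching examples adapt the construction in~\cite{KW}, with weights in the spirit of Walczak~\cite{Wa}. We include a short proof.

\begin{lemma}\label{lower}
For all positive integers $r,s$, there is a string graph with $N\le2^{s3^r}$ vertices, clique number at most $(r+1)^s$, and independence number at most $(2/3)^{rs}N$.
\end{lemma}

\pf{ of Theorems~\ref{thm1} and~\ref{thm2}} (using Theorem~\ref{thm3} and Lemma~\ref{lower}): When $n'$ vertices remain uncolored, $O((n')^\eta t^{g(\eta)})$ maximum independent sets suffice to color half of them. Summing a geometric series gives $f(n,t)=O(n^\eta t^{g(\eta)}/\eta)$. Taking $\eta=1/\log n$ proves Theorem~\ref{thm1}. Taking $\eta=2^{-\lambda}$ proves the upper bound in Theorem~\ref{thm2}, since $n^\eta=t$ and $2^\lambda\le t^{\lambda/\log\lambda}$.

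For the lower bound, let $r=\lfloor\lambda/2\rfloor$ and $s=\lfloor\log(t-1)/\log(r+1)\rfloor\ge1$. The graph in Lemma~\ref{lower} is $K_t$-free, has at most $n$ vertices, and needs $(3/2)^{rs}=t^{\Omega(\lambda/\log\lambda)}$ colors.
\epf

The result of~\cite{FPS} gives the following statement with $\delta=c\varepsilon/\log(1/\varepsilon)$.

\begin{corollary}
Let $0<\varepsilon\le1/100$ and $\delta=c\varepsilon\log\log(1/\varepsilon)/\log(1/\varepsilon)$. Among any $n$ curves in the plane, there are $n^\delta$ pairwise intersecting or $n^{1-\varepsilon}$ pairwise disjoint ones. This is best possible up to the value of $c$.
\end{corollary}

\pf{} (using Theorem~\ref{thm3} and Lemma~\ref{lower}): Apply Theorem~\ref{thm3} with $\eta=\varepsilon/2$. For optimality, let $r=\lfloor\log_3(1/\varepsilon)\rfloor$, and take disjoint copies of the graph in Lemma~\ref{lower} with $n=\Theta((3/2)^{rs/(2\varepsilon)})$ vertices in total. Then $\alpha=O(n^{1-2\varepsilon})$ and $\omega=n^{O(\varepsilon(\log r)/r)}$.
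\epf

We rely on two known results. Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is.

\begin{lemma}\label{lee} {\rm\cite{Lee}}
From every string graph with $n\ge2$ vertices and $m$ edges one can delete $O(\sqrt m)$ vertices so that the rest splits into two anticomplete sets of size at most $2n/3$.
\end{lemma}

The second is deduced in~\cite[Corollary 3.2]{FPS} from Lemma~\ref{lee} and the main theorem of~\cite{FP12}.

\begin{lemma}\label{poset} {\rm\cite{FPS}}
Every string graph with $n$ vertices and $m\ge1$ edges has a subgraph on at least $cm/n$ vertices which is the incomparability graph of a poset and has edge density at least $c$.
\end{lemma}

The argument in~\cite{FP14} loses a polylogarithmic factor whenever it halves the clique number. We show that either the same loss divides the clique number by a power of $\log\log n$, or the clique number can be lowered slightly at a much smaller cost. To do so, we cut the plane recursively along arcs. If the strings meeting a few arcs fall into many small components, we obtain the cheap reduction. Otherwise, many strings have neighbors that run far away, in a direction different from those found before. Planarity limits the number of such directions. Successive families of supporting curves also appear in~\cite{CSS,RW}.

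Section~\ref{seclower} contains the construction. In Section~\ref{secred}, we reduce Theorem~\ref{thm3} to Lemma~\ref{main}, whose proof occupies the remaining sections.

\section{Proof of Lemma~\ref{lower}}\label{seclower}

Throughout, strings are simple polygonal arcs in general position, and we regard the plane as part of the sphere. If an arc $\sigma$ crosses some strings in its initial part, we can {\em drag} them along $\sigma$ to its far end, as thin nested fingers. This does not change how they intersect each other, and it makes all of them cross every curve that crosses the rest of $\sigma$.

It follows that {\em string graphs are closed under substitution}. To replace each vertex $v$ by a string graph $H_v$, put a tiny drawing of $H_v$ near an end of $v$, and prolong $v$ so that it crosses all strings of $H_v$. Then drag these strings along $v$ and erase $v$. In particular, lexicographic powers of string graphs are string graphs. (See~\cite{LMPT} for a similar use of products for segments.) Since $\alpha$, $\omega$ and the number of vertices are multiplicative, it suffices to treat $s=1$.

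For $r\ge0$, let $p=2^{(3^r-1)/2}$. We construct $(3/2)^rp$ strings in a disc, with clique number at most $r+1$, together with $p$ disjoint arcs called {\em probes}, each starting at the boundary. The strings meeting any one probe will be pairwise disjoint, and every independent set $I$ will meet at least $|I|$ probes. Hence $\alpha\le p$, and every string meets a probe. For $r=0$, take one string crossing one probe.

To pass to $r+1$, take a first copy of the configuration. Near the free end of each probe $P$, put a tiny second copy, extend its probes $Q$ along $P$ to the boundary, and erase $P$. Beside each $Q$, just outside the disc of the second copy, put a tiny third copy, and extend its probes $R$ along $Q$ to the boundary. Let $S(P),S(Q),S(R)$ be the strings meeting these probes in their own copies.

Take an arc which runs beside $Q$ from its free end to the third copy, and then goes around each probe of that copy in turn without crossing it. Drag $S(Q)$ along this arc. This makes $S(Q)$ complete to the third copy, so the clique number grows by at most one. Finally, replace each $Q$ by $p$ parallel probes, each string of the first copy by $p^2$ parallel strings, and each string of a second copy by $p$ parallel strings.

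There are now $2p^3$ probes and $(3/2)^{r+1}2p^3$ strings. Each triple $(P,Q,R)$ accounts for two probes, meeting $S(P)\cup S(Q)$ and $S(P)\cup S(R)$, respectively. Let $a,b,e\in\{0,1\}$ indicate whether an independent set $I$ meets $S(P),S(Q),S(R)$. As $be=0$, the set $I$ meets $\max(a,b)+\max(a,e)\ge a+b+e$ of these two probes. By induction, the sum of $a+b+e$ over all triples is at least $|I|$.
\epf

\section{Proof of Theorem~\ref{thm3}}\label{secred}

We identify vertex sets with the subgraphs they induce. Let $h$ be a sufficiently large power of two, and put
$$L=\log h,\qquad k=L^{c_0},\qquad\gamma=L^{2/3}.$$
The constant $c_0>0$ is so small that each fixed power of $k$ occurring below is at most $L^{1/20}$. Let $C_1=120000$ and $C_2=8C_1+6$.

Fix a string graph $G$ with $n_0\ge4^{h^2}$ vertices, and put $w=\omega(G)/k$. A vertex set is {\em terminal} if it has clique number at most $w$ or size at most $2^{-h^2}n_0$. The {\em potential} of a nonempty set $X$ is $\pi(X)=|X|\omega(X)^{-\gamma}$. We call $X$ {\em $d$-reducible} if it has pairwise anticomplete proper subsets $Y$ with $\sum\tau_Y\pi(Y)\ge\pi(X)$, where $\tau_Y=16$ if $|Y|\le2^{-d}|X|$, and $\tau_Y=1$ otherwise.

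\begin{lemma}\label{descent}
Let $d\le h$ be a power of two, and let $\delta_d=h^{-221}d^{-C_2}$. If $X$ is not $d$-reducible, then it contains pairwise anticomplete terminal sets of total potential at least $\delta_d\pi(X)$.
\end{lemma}

\pf{ of Theorem~\ref{thm3}} (using Lemma~\ref{descent}): Let $g=\gamma+(221+C_2)L/\log k=O(L/\log L)$ and $\phi(Y)=|Y|^{1-4/h}\omega(Y)^{-g}$. We show by induction on the number of vertices that $\alpha(G)\ge4^{-h^2}\phi(G)$. This is trivial for $n_0<4^{h^2}$.

For every vertex set $Y$, the ratio $\phi(Y)/\pi(Y)$ is at least $\phi(G)/\pi(G)$. It is at least $16$ times as large if $|Y|\le2^{-h}n_0$, and at least $1/\delta_h$ times as large if $Y$ is terminal. Thus, whether or not $G$ is $h$-reducible, it has pairwise anticomplete proper subsets $Y$ with $\sum\phi(Y)\ge\phi(G)$. This completes the induction.

Applying the inequality to large lexicographic powers of a string graph removes the factor $4^{-h^2}$. It remains to choose $h\ge4/\eta$ with $h=O(1/\eta)$.
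\epf

We need two consequences of the quoted results. The {\em density} of a graph with a probability measure on its vertices, uniform by default, is the probability that two independent random vertices are adjacent. All our measures are rational, so they can be made uniform by substituting independent sets or cliques for vertices.

\begin{lemma}\label{split}
Let $J\ge4$. Every set $X$ of at least $2^J$ strings has a subset of size at least $|X|/2$, each of whose components has size at most $2^{-J}|X|$ or density at least $c/J^2$.
\end{lemma}

\pf{:} While some component fails both conditions, delete its separator, which is at most a $1/(4J)$ fraction of it. Each vertex lies in at most $2J$ of the components treated.
\epf

The next lemma is a variant of a result of Tomon~\cite{To} (see also~\cite{FPS}), and the proof uses his sampling argument. We need the additional bound on $t$.

\begin{lemma}\label{dense}
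If a string graph has density at least $\rho>0$ under a probability measure, then, for some $t\ge2$, it has $t$ pairwise complete sets of measure at least $c\rho/t^2$. If, moreover, its vertices have an $h$-coloring in which all monochromatic components have measure at most $c\rho/h$, then we can take $t\le\log^2(12h)$.
\end{lemma}

\pf{:} Substitute large independent sets and apply Lemma~\ref{poset}. We get a poset $P$ of measure $\Omega(\rho)$ in which incomparable elements are adjacent, and in which $\Omega(|P|)$ elements $y$ are incomparable to a set $I_y$ of size $\Omega(|P|)$. Put $\zeta=2^{-34}$.

Suppose each such $I_y$ has at least $(\zeta|I_y|)^3$ three-element chains. By averaging, some pair $x\prec x'$ has $\Omega(|P|)$ elements between them and $\Omega(|P|)$ elements incomparable to both. These two sets are complete, so we can take $t=2$.

Otherwise, in some $I=I_y$, at most $\zeta|I|$ elements have at least $\zeta|I|$ elements both above and below them. By symmetry, assume that a third of the elements have fewer than $\zeta|I|$ above them. Half of these have at most $2\zeta|I|$ of them below. We obtain a poset $S$ with $|S|\ge|I|/6$ whose up-degrees and down-degrees are at most $2^{-30}|S|$.

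For $j=30,31,\ldots$, delete the elements with current up-degree or down-degree above $2^{-j-1}|S|$, but stop instead if there are more than $2|S|/j^2$ of them. Here $|S|$ is the original size. At least half of $S$ always remains. If we never stop, an antichain remains, and we take $t=2$.

If we stop at $j$, we may assume that $|S|/j^2$ elements have down-degree between $2^{-j-1}|S|$ and $2^{-j}|S|$. Sample the remaining elements independently with probability $2^j/|S|$. For some outcome, at least $|S|/(6j^2)$ elements lie above exactly one sampled element. Group them by this element. Different groups are mutually incomparable, and each has size at most $2^{-j}|S|\le|S|/(12j^4)$. Hence they can be merged into $t=j^2$ sets of size at least $|S|/(12t^2)$.

At this stage, two random remaining elements are nonadjacent with probability at most $6\cdot2^{-j}$. Under the coloring hypothesis, they lie in different components of the same color with probability at least $1/(2h)$. Thus $2^j\le12h$.
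\epf

A set is {\em light} if all its components are terminal. Let $\ell(X)$ be the largest size of a light subset of $X$, and let $\ell(\mu)$ be the largest measure of a light set under $\mu$. Note that $\ell$ is additive over anticomplete sets, and that a set which is not light has a clique of size greater than $w$.

\begin{lemma}\label{main}
Let $L^2\le d\le h$ be an integer, and let $X$ be neither terminal nor $d$-reducible. Suppose that $V\subseteq X$ has size $n\ge|X|/2$ and has an $h$-coloring whose monochromatic components have size at most $2^{-C_1d}n$. Then $\ell(V)\ge h^{-220}n$.
\end{lemma}

\pf{ of Lemma~\ref{descent}} (using Lemma~\ref{main}): We may assume that $X$ is not terminal. If $d\le2L^2$, apply Lemma~\ref{split} with $J=2L^2$. By Lemma~\ref{dense}, each dense component $Q$ has, for some $t\ge2$, a subset of size at least $c|Q|/(L^4t^2)$ and clique number at most $\omega(X)/t$. Its potential exceeds $2|Q|\omega(X)^{-\gamma}$. Together with the small components, these subsets show that $X$ is $d$-reducible, so there is nothing to prove.

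Now let $d>2L^2$, and suppose that the lemma holds for $d/2$ but fails for $d$ and $X$. Start with any subset of $X$ of size at least $|X|/2$. As long as some current set is nonterminal, $(d/2)$-reducible, and larger than $2^{-C_1d-1}|X|$, replace it by the subsets witnessing reducibility. The factor $16$ is used at most $2C_1+1$ times in the history of any set. So the final sets have total potential at least $2^{1-C_2}\pi(X)$.

By induction, those final sets which are terminal or not $(d/2)$-reducible have total potential less than $(\delta_d/\delta_{d/2})\pi(X)=2^{-C_2}\pi(X)$. The others have size at most $2^{-C_1d-1}|X|$ and clique number above $w$. Their total size is therefore at least $2^{-C_2}k^{-\gamma}|X|\ge|X|/h$.

Give them one color and repeat with the uncolored vertices until half of $X$ is colored. Lemma~\ref{main} yields a light set of size at least $h^{-221}|X|$, and its components contradict the choice of $X$.
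\epf

\section{Bundles and typical strings}

From now on, fix $d,X,V,n$ as in Lemma~\ref{main}, and assume for contradiction that $\ell(V)<h^{-220}n$. All strings considered belong to $V$. Put
$$\Delta=300d,\qquad\theta=2^{-100\Delta},\qquad\epsilon=h^{-10},\qquad B=h^{100}.$$
The monochromatic components of $V$ are called {\em atoms}; they have size at most $\theta^4n$. We use freely that $n\ge2^{h^2-1}$, and that fixed powers of $h$ are negligible compared with $2^{cL^2}$.

\begin{lemma}\label{sparse}
Let $\mu$ be a probability measure with $\ell(\mu)\le h^{-2}$ under which atoms have measure at most $\sqrt\theta$. For $L^{-3}\le\eta\le1/2$ and $2^{-\Delta}\le\beta\le1$, there is a set of measure at least $\beta^\eta k^{-C\log(1/\eta)}-1/h$ whose components have measure at most $\beta$.
\end{lemma}

\pf{:} Give a set $Y$ the value $\mu(Y)\max(\mu(Y),\beta/4)^{-\eta}\omega(Y)^{-\kappa}$, where $\kappa$ is a large constant times $\log(1/\eta)$. Starting with $V$, we keep replacing any set $Y$ which has $\mu(Y)>\beta$ and has no light subset of measure at least $\mu(Y)/h$.

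If $Y$ has density below $c\eta^2$, substitute cliques and apply Lemma~\ref{lee}. We replace $Y$ by two anticomplete subsets, each of measure at least $\mu(Y)/4$, and of total measure at least $(1-\eta/10)\mu(Y)$. Otherwise, Lemma~\ref{dense} lets us replace $Y$ by a subset of clique number at most $\omega(Y)/t$ and measure at least $c\eta^2\mu(Y)/t^2\ge\mu(Y)/h$.

Neither step decreases the total value or produces a light set. So all final sets have clique number above $w$, and their total measure is at least $(\beta/4)^\eta k^{-\kappa}$. Those of measure above $\beta$ have total measure at most $h\ell(\mu)\le1/h$.
\epf

A {\em tripod} for three disjoint arcs is a connected polygonal set which avoids them and whose closure meets all three. As $K_{3,3}$ is not planar, {\em three given arcs have at most two pairwise disjoint tripods.} In geometric statements, an atom or a component stands for the union of its strings.

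A {\em bundle at $z$} is a nonempty set $A$ of neighbors of $z$ with $\ell(A)\le|A|/B$ which is either {\em internal}, that is, contained in the atom of $z$, or {\em large}, that is, of size at least $\theta^2n$. The next two lemmas allow us to ignore adjacencies that do not form bundles.

\begin{lemma}\label{weak1}
If $U$ contains no bundle at any $z\in Z$, then at most $h^4B\ell(U)+\theta n$ strings of $U$ have more than $2^{-2\Delta}n$ neighbors in $Z$.
\end{lemma}

\pf{:} Let $p$ be the number of such strings, and put $N=h2^{2\Delta}$. At least $p/h^2$ of them have the same color and have at least $n/N$ neighbors in one fixed color class of $Z$. By sampling $N$ strings of $V$, we find at most $N$ members of this class, from distinct atoms, which together meet half of them. Call these disjoint strings {\em walls}. From the strings they meet, remove the at most $N^3$ atoms which contain a wall or a tripod for three walls. Let $U'$ be the remainder.

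Remove the walls from the sphere in random order. For $u\in U'$, fix a point of $u$ outside the walls, and follow the connected part of the atom of $u$ containing this point. Call a step {\em active} if its wall meets the current part. After $r$ steps, at most two removed walls touch this part, and after an active step, the last wall is one of them. So step $r$ is active with probability at most $2/r$.

Let the {\em depth} of $u$ be the number of active steps up to and including the first wall meeting $u$. Its expectation is $O(\log N)=O(h)$. If $u,u'$ are adjacent and $u$ is met strictly earlier, then $u'$ has greater depth. Hence, for some order, $\Omega(|U'|/h)$ strings have equal depth, and grouping them by their first wall gives pairwise anticomplete groups. A group $A$ of size at least $\theta^2n$ is not a bundle, so $|A|<B\ell(A)$. Therefore $p=O(h^3)(B\ell(U)+N\theta^2n+N^3\theta^4n)$.
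\epf

\begin{lemma}\label{weak2}
Let $Y_1,Y_2,\ldots$ be disjoint sets. Suppose that the edges between them can be oriented so that the out-neighborhood of each $z$ is a union of $h^2$ sets containing no bundle at $z$. Then $\sum\ell(Y_i)\le h^9B\ell(V)$.
\end{lemma}

\pf{:} Choose a monochromatic set $S\subseteq\bigcup Y_i$ with $|S|\ge\sum\ell(Y_i)/h$ such that every $S\cap Y_i$ is light. If $S$ is terminal, we are done. Otherwise, apply Lemma~\ref{split} with $J=h^2$. Each resulting component $Q$ lies in an atom, and is terminal or has density at least $h^{-5}$. In the latter case, either $|Q\cap Y_i|\ge|Q|/(2h^5)$ for some $i$, or some $z\in Q$ has at least $|Q|/(4h^5)$ out-neighbors in $Q$. By the definition of an internal bundle, $\ell(Q)\ge|Q|/(4h^7B)$ in all cases. Sum over $Q$.
\epf

A probability measure $\mu$ is {\em good} if $\ell(\mu)\le\epsilon^9$ and all atoms have measure at most $\theta$. A string $x\in W$ is {\em typical in $W$} for $\mu$ if it has the following property.
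\begin{quote}
Let $\sigma$ be a subarc of $x$, and let $T\not\ni x$ be a set of strings meeting $\sigma$, with $\mu(T)\ge\epsilon^2$, whose components have measure at most $10^{-6}\mu(T)$. Then there are a subarc $\sigma'\subseteq\sigma$, strings $y,y'\in T$, and a clique $K\subseteq W$ of size at least $w/6$ as follows. Among the strings that meet $\sigma'$ but neither $y$ nor $y'$, those in $T$ have measure at least $\mu(T)/1000$, and those not complete to $K$ have measure at most $\theta^{1/20}$.
\end{quote}

\begin{lemma}\label{typical}
If $\mu$ is good, the strings of $W$ that are not typical in $W$ have measure at most $\epsilon$.
\end{lemma}

\pf{:} A {\em rung} between disjoint strings $y,y'$ is an arc joining them whose interior avoids both. Disjoint rungs cut the annulus complementary to $y\cup y'$ into sectors. A string {\em traverses} a sector if it has a subarc in the sector joining the two bounding rungs. It then meets every rung in that sector. We use the following fact.
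\begin{quote}
$(*)$ Given $q+1$ disjoint rungs and a string $v$ avoiding $y,y'$, there are at most two rungs $\rho$ such that $v$ meets $\rho$ but does not traverse the sector containing $\rho$ formed by the other $q$ rungs.
\end{quote}
Indeed, a lift of $v$ to the universal cover meets an interval of lifted rungs, and only the first and the last can be exceptional.

Suppose the lemma is false. Take a monochromatic set $S$ of atypical strings with $\mu(S)\ge\epsilon/h$, and witnesses $\sigma_x,T_x$ for $x\in S$. Say that disjoint strings $y_0,y_1,y_2\in T_x$ {\em suit} $x$ if $\sigma_x$ contains a rung $\rho_x$ from $y_0$ to $y_2$ which meets $y_1$, and each of whose two {\em ends} meets strings of $T_x$ of measure at least $\mu(T_x)/400$. Here the ends are the parts of $\rho_x$ before its first and after its last point on $y_1$.

{\bf Step 1: one triple suits many strings.} Given five disjoint strings, call an atom {\em special} if it contains, for each pair of them, a rung avoiding the other three. At most nine atoms of one color are special, since ten would give a planar drawing of $K_5$. As $\theta$ is negligible compared with powers of $\epsilon$, averaging shows the following for at least half of $S$, in measure. With probability at least $0.9$, five independent $\mu$-random members of $T_x$ are disjoint and the atom of $x$ is not special for them.

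For such an $x$, fix a rung in $\sigma_x$ for each disjoint pair in $T_x$. In the above event, one of ten rungs meets one of three other strings. So, for a random triple, the rung of $y_0,y_2$ exists and meets $y_1$ with probability at least $0.03$. With probability at least $0.02$, this rung therefore meets at least a $0.01$ fraction of $T_x$. For at least half of that fraction, used as $y_1$, both ends meet at least a quarter of it. Thus a random triple from $T_x$ suits $x$ with probability at least $10^{-5}$. It follows that some fixed triple $y_0,y_1,y_2$ suits a set $S'\subseteq S$ of measure at least $10^{-5}\epsilon^7/(2h)\ge\epsilon^8$.

{\bf Step 2: thin sectors.} Let $q=\theta^{-1/10}$. Sample $q$ strings of $S'$, called {\em dividers}, and one more string $x\in S'$. With probability $1-o(1)$ they lie in distinct atoms. The rungs of the dividers form sectors between $y_0$ and $y_2$. Their ends form sectors between $y_0$ and $y_1$, and between $y_1$ and $y_2$. By $(*)$, symmetry and Markov's inequality, we can fix disjoint dividers so that the following hold for all $x$ in a set $S''$ of measure at least $\epsilon^8/2$.
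\begin{itemize}
\item The string $x$ avoids the dividers, and $y_1$ traverses the sector of $\rho_x$.
\item For each end of $\rho_x$, the strings which meet it, avoid the two strings it joins, and do not traverse its sector have measure at most $20/q$.
\end{itemize}

{\bf Step 3: a clique in one sector.} In each sector between $y_0$ and $y_2$ traversed by $y_1$, choose a traversing subarc of $y_1$ and shorten it slightly. This gives at most $q$ disjoint walls, and each $x\in S''$ meets the wall of its own sector. The atoms of our color containing a tripod for these walls have measure at most $q^3\theta$. The rest of $S''$ is not light, so it contains a clique $Q$ of size greater than $w$.

From the walls of the members of $Q$, choose a minimal family meeting every member. It has at most three walls. Otherwise, there are walls $\sigma_1,\ldots,\sigma_4$ and $x_1,\ldots,x_4\in Q$ such that $x_i$ meets $\sigma_j$ exactly when $i=j$. Then $x_4$, together with parts of $x_1,x_2,x_3$, is a tripod. So the wall of some $x\in Q$ meets a third of $Q$.

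Each of these strings avoids the dividers but meets $y_0$ and $y_2$. Hence it contains a rung from $y_1$ to $y_0$ or to $y_2$ inside the sector of $\rho_x$. By symmetry, assume that a clique $K$ of size at least $w/6$ has such rungs to $y_0$. They leave $y_0$ between the same two dividers as the end $\sigma'$ of $\rho_x$ at $y_0$, so they lie in the sector of $\sigma'$. Every string outside $K$ traversing that sector is complete to $K$. As $20/q+\mu(K)\le\theta^{1/20}$, the choice $\sigma',y_0,y_1,K$ contradicts the definition of $\sigma_x,T_x$.
\epf

\begin{corollary}\label{apex}
Let $x$ be typical in $W$ for a good measure $\mu$, and let $T$ be a set of neighbors of $x$ with $\mu(T)\ge\epsilon$. Then some clique in $W$ of size at least $w/6$ is complete to a subset of $T$ of measure at least $\mu(T)/\sqrt L$.
\end{corollary}

\pf{:} Apply Lemma~\ref{sparse} to $\mu$ conditioned on $T$, with $\eta=1/2$ and $\beta=L^{-1/2}$. The resulting subset of $T$ has relative measure at least $L^{-1/3}$, so the definition of typicality applies to it.
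\epf

The coloring at the end of the next proof imitates the standard proof that shift graphs have bounded fractional chromatic number.

\begin{lemma}\label{lanes}
Let $Z$ be a set of $p$ strings with components of size at most $s$. Suppose that every string meets at least one of $N$ disjoint arcs, called walls. Then $Z$ has a subset of size at least $p/16-2N^3\sqrt{ps}$ in which the members of every clique meet a common wall.
\end{lemma}

\pf{:} Put $s'=\sqrt{ps}$. We may assume that $p>2s'$. The components of $Z$ and the faces of their union form a tree under incidence. Weight it by the numbers of strings, and root it at a centroid. Call a face of a single component $F$ {\em big} if it contains more than $s'$ strings, and let $\hat F$ be the complement of the big faces of $F$. If each of $F,F'$ lies in a big face of the other, then $\hat F$ and $\hat F'$ are disjoint. The face towards the root is always big, so this holds whenever neither is a descendant of the other.

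Delete the components with at least three big faces. The edges of the tree with more than $s'$ strings on each side form a subtree with at most $p/s'$ leaves, so we lose at most $sp/s'=s'$ strings.

Next, fix three walls and consider the components $F$ for which $\hat F$ contains a tripod. No three of these sets $\hat F$ are pairwise disjoint, so the components lie on two paths from the root. On each path, all but the highest two lie in one face of the second highest, and for the same reason this face is not big. So these components contain at most $6s'$ strings. Delete them for all triples. The total loss is at most $2N^3s'$, and it suffices to select a $1/16$ fraction of each remaining component $F$.

Let $H$ be the bipartite incidence graph between the connected parts of $\hat F$ lying on walls, labeled by their walls, and the connected parts of the rest of $\hat F$. The complement of $\hat F$ has at most two components. So its first Betti number is at most one, and $H$ has at most one cycle. If there is a cycle, choose a labeled node on it. If half of the strings meet its wall, select those and stop. Otherwise, discard them and remove an edge of the cycle at this node. Now $H$ is a tree; root it arbitrarily.

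For a string $z$, delete from $H$ all nodes labeled by walls that miss $z$, and let $H_z$ be the resulting subtree containing the nodes met by $z$. As $\hat F$ has no tripod, the deleted nodes adjacent to $H_z$ carry at most two labels. Let $\sigma_z$ be the label of a node of $H_z$ equal or adjacent to the top node of $H_z$. Color the walls red or blue at random. Select $z$ if $\sigma_z$ is red and the labels of the deleted nodes adjacent to $H_z$ are blue. This has probability at least $1/8$.

The subtrees of a selected clique intersect pairwise. If $H_z$ has the deepest top node among them, they all contain this node. So each of them contains, or is adjacent to, a node labeled $\sigma_z$. As $\sigma_z$ is red, every member of the clique meets it.
\epf

\section{Dissections}

Call a set $Y$ {\em sound} if $|Y|>2^{-\Delta}n$ and $\ell(Y)\le h^{-110}|Y|$. Let $Y\subseteq W$ be sound. A {\em dissection} of $Y$ in $W$ is a rooted tree, with at most $2h^7$ nodes on each branch, having the following properties.
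\begin{itemize}
\item Each node $R$ carries a nonempty set $Y_R$ and has {\em level} $\lfloor\log(n/|Y_R|)\rfloor$. The root carries $Y$, and the children of $R$ carry pairwise anticomplete subsets of $Y_R$.
\item If $|Y_R|\le2^{-\Delta}n$, then $R$ is a leaf, and its strings {\em escape}. At any other node, a string not passed to a child is either {\em discarded} or {\em cut}. A cut string crosses one of at most six {\em cutting arcs} of $R$.
\item The cutting arcs of $R$ are subarcs of strings typical in $W$ for a good measure $\mu_R$. This measure is constant on $Y_R$, and it is at least a third of each of the uniform measures on $Y_R$ and $V$.
\item Cutting arcs of different nodes are disjoint, and at most $|Y|/h$ strings are discarded.
\end{itemize}
Note that $\sum_R|Y_R|\le2h^7|Y|$, so there are at most $2h^72^\Delta$ nodes. Discarding $O(1)$ strings per node is therefore harmless.

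The {\em plain dissection} is defined as follows. If $\ell(Y_R)>\epsilon^9|Y_R|$, discard all of $Y_R$. These sets are pairwise anticomplete, so this costs at most $\epsilon^{-9}\ell(Y)$ strings in total. Otherwise, let $\mu_R$ be the average of the two uniform measures, and discard the atypical strings of $Y_R$. If a remaining string has at least $|Y_R|/h^5$ remaining neighbors, use it as the cutting arc, discard it, cut these neighbors, and pass the rest to one child. If not, discard a separator of size $O(|Y_R|/h^{5/2})$ and pass the two sides to two children. A branch has $O(h^6)$ steps of the first kind and $O(h)$ of the second, so this is a dissection.

\begin{lemma}\label{drop}
Let $E\ge L^2/1000$. In a dissection of $Y$ in $W$, let $Z$ be a set of strings cut at levels in $[b,b+E]$, with components of size at most $2^{-b-100E}n$. Then $Z$ has a subset of size at least $c|Z|-|Y|/h^3$ in which every nonempty clique has size at most $\omega(W)-w/6$.
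\end{lemma}

\pf{:} Consider only nodes $R$ with level in $[b,b+E]$. For each of them, the components of $Z$ have size at most $2^{-98E}|Y_R|$. Let $T_R$ consist of at least a sixth of the strings of $Z$ cut at $R$, all crossing the same cutting arc. Ignore $R$ if $|T_R|<3\epsilon^2|Y_R|$. Otherwise, typicality gives a subarc $\sigma_R$, two strings of $T_R$, and a clique $K_R$. Keep the strings of $T_R$ meeting $\sigma_R$.

For each such $R$, delete the components of $Z$ containing these two strings. Then delete all remaining strings which meet $\sigma_R$ and are not complete to $K_R$; there are at most $3\theta^{1/20}n$ of them. The ignored and deleted strings number $O(\epsilon^2\sum_R|Y_R|)$.

Below each topmost node $R$ under consideration, there are at most $2h^72^{E+1}\le2^{2E}$ such nodes. Apply Lemma~\ref{lanes} to their strings and arcs. The error term is at most $2^{-E}|Y_R|$, and the sets obtained for different topmost nodes are anticomplete. Every nonempty clique in their union is complete to a clique in $W$ of size at least $w/6$.
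\epf

For our second kind of dissection, we need a separator lemma in which the paths need not form a tree. The parity argument is borrowed from Gromov's overlap theorem~\cite{Gr}.

\begin{lemma}\label{three}
In a triangulation of the sphere with nonnegative vertex weights, let each vertex $v$ be joined to a fixed root by a path $P_v$. There is a triangular face $uvx$ such that each face of the union of its edges with $P_u,P_v,P_x$ has at most half of the weight in its interior.
\end{lemma}

\pf{:} Otherwise, each triangle $T$ gives a face $\Phi_T$ with more than half of the weight. For an edge $e=uv$, the cycle $e+P_u+P_v$ modulo $2$ bounds two complementary sets of triangles. The faces $\Phi_T$ of the two triangles at $e$ intersect and avoid this cycle, so they lie in the same set. Let $D_e$ be the other set. For each $T$, the sum of $D_e$ over its edges has boundary $\partial T$ and misses $\Phi_T$, so it equals $T$. Summing over all $T$ counts each $D_e$ twice and yet gives the whole sphere, a contradiction.
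\epf

A {\em support system} $(\Gamma,A)$ for $Y$ in $W$ consists of a union $\Gamma$ of at most $h^7$ arcs, avoided by the strings of $Y$, and a set $A(z)\subseteq W$ of {\em supports} for each $z\in Y$. All supports meet $\Gamma$, and $A(z)$ is at least a $1/h$ fraction of a bundle at $z$. For $Y'\subseteq Y$, let $\nu_{Y'}$ be the distribution of a uniformly random support of a uniformly random $z\in Y'$. If $|Y'|>2^{-\Delta}n$, this measure is good: we have $\ell(\nu_{Y'})\le h/B$, and atoms have measure at most $h\theta^2+2^\Delta\theta^4$.

\begin{lemma}\label{geo}
A sound set $Y$ with a support system $(\Gamma,A)$ in $W$ has a dissection with the following property. Let $a$ exceed the level of the root by at least $L^2/8$, and consider the topmost nodes of level at least $a+L^2/8$. Apart from nodes carrying at most $|Y|/h^3$ strings in total, each such node $R$ has at most $2L^2$ {\em boundary arcs} such that:
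\begin{enumerate}
\item[(i)] they avoid $\Gamma$ and the strings of $Y_R$;
\item[(ii)] every string cut at a level below $a$ which has a neighbor in $Y_R$ meets one of them;
\item[(iii)] for each boundary arc $\sigma$, there are at most $L^2$ cliques in $\bigcup_{z\in Y}A(z)$, each of size at least $w/6$, such that for every $z\in Y_R$, at least half of the members of $A(z)$ avoid $\sigma$ or are complete to one of these cliques.
\end{enumerate}
\end{lemma}

\pf{:} The children of the root correspond to the faces of $\Gamma$. In general, the strings of $Y_R$ lie in a {\em region} $\Omega_R$, which is a face of the union of $\Gamma$ and the arcs drawn at the proper ancestors of $R$. We gradually delete supports from the sets $A(z)$, and discard $z$ once it has lost more than half of them.

At $R$, discard everything if $\ell(Y_R)>\epsilon^9|Y_R|$. Otherwise, let $\mu_R$ be the average of the two uniform measures and $\nu_{Y_R}$, the latter defined by the original supports. Discard the strings of $Y_R$ not typical in $W$, and delete their supports that are not typical in $\bigcup_{z\in Y}A(z)$.

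Contract each component of the complement of $\Omega_R$ to a point, called a {\em pole}. The remaining strings of $Y_R$ and their remaining supports form a graph on the resulting sphere. Subdivide it and extend it generically to a triangulation with the poles among its vertices. Each vertex $v$ has a path $P_v$ to a pole which follows one string of $Y_R$ up to the first point on any remaining support, and then follows that support. Either part may be empty.

If there are several poles, choose an edge $uv$ whose paths end at different poles, and draw $uv$, $P_u$ and $P_v$. This {\em linking step} decreases the number of components of the union of $\Gamma$ and all drawn arcs, so it occurs at most $h^7$ times in the whole tree. If $|Y_R|\le\epsilon|Y|$ at a linking step, discard all of $Y_R$. If there is only one pole, put a unit weight on a vertex of each string of $Y_R$, and draw the triangle and the paths given by Lemma~\ref{three}. In both cases, we draw at most nine arcs, and the parts of the paths are the cutting arcs. The children correspond to the new faces. After a step with one pole, the level increases.

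Any string containing an endpoint of a drawn arc is deleted as a support and counted as discarded, even if it was cut earlier. We may then shorten the arcs slightly, without affecting which other strings they meet, so that they avoid $\Gamma$ and the arcs of other nodes. Regions are still defined by the full arcs.

Only the at most three cutting arcs that run along supports can meet a remaining support of a string of $Y_R$. For each of them, apply Corollary~\ref{apex} repeatedly to the supports meeting it. After at most $L^2$ applications, those not complete to any of the cliques found have measure below $\epsilon$. Delete them. By Lemma~\ref{typical}, the strings of $Y_R$ lose on average an $O(\epsilon)$ fraction of their supports at $R$. By Markov's inequality, we discard $O(h^7\epsilon|Y|)$ strings altogether. So we have a dissection.

Now let $R$ be as in the statement. Its boundary arcs are the arcs of its proper ancestors which meet the closure of $\Omega_R$. Properties (i) and (iii) hold by construction. A string as in (ii) is cut at an ancestor of $R$, so it has points both inside and outside $\Omega_R$. As it avoids $\Gamma$, it meets a boundary arc.

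It remains to count these arcs. Let $R'$ be the last ancestor of $R$ with level below $a$. The nodes strictly between them are too small for linking steps, so there are at most $L^2/8+1$ of them. Hence, if $R$ has more than $2L^2$ boundary arcs, then $\Omega_R$ is a tripod for three arcs drawn at $R'$ or its ancestors. For a fixed $R'$, this happens for at most $2(18h^7)^3$ nodes $R$, each with $|Y_R|\le2^{1-L^2/8}|Y_{R'}|$. Summing over $R'$ completes the proof.
\epf

\section{Proof of Lemma~\ref{main}}

Let $m=k^{C_3}$, where $C_3$ is large compared with the constant in Lemma~\ref{sparse}. A {\em frame of order $j\le m$} for $Y$ in $W$ is a sequence of support systems $(\Gamma_i,A_i)$, $1\le i\le j$, with the following properties.
\begin{enumerate}
\item[(F1)] Each $A_i(z)$ is at least an $L^{-3mj}$ fraction of a bundle at $z$. For a given $i$, these bundles are all internal or all large.
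\item[(F2)] For $i'\ge2$, the set $\Gamma_{i'}$ is a union of arcs $\sigma_{ii'}$, $1\le i<i'$. The arc $\sigma_{ii'}$ avoids $\Gamma_i$. Every member of $A_{i'}(z)$ meets $\sigma_{ii'}$ and avoids $\Gamma_i$.
\item[(F3)] Call a pair $i<i'$ {\em bad} if $\sigma_{ii'}$ meets a member of some $A_i(z)$. For each $i$, the number of bad pairs $i<i'$ is at most $6\big(\omega(G)-\omega(\bigcup_{z\in Y}A_i(z))\big)/w$, and thus at most $6k$.
\end{enumerate}
We first show that a long frame forces a drop in the clique number, and then show how to extend a short one.

\begin{lemma}\label{full}
If a sound set $Y$ has a frame of order $m$ in $W$, then it has a subset of size at least $|Y|/L^2$ with clique number at most $\omega(W)-w/6$.
\end{lemma}

\pf{:} The average of the uniform measure on $Y$ and the measures $\nu_Y$ of the $m$ systems is good, and it is constant on $Y$. If a string typical in $W$ for this measure has at least $|Y|/L$ neighbors in $Y$, we are done by Corollary~\ref{apex}. So assume that none does. Then a string drawn from any of these $m+1$ measures meets an independent uniform member of $Y$ with probability at most $2/L$. We derive a contradiction.

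By (F3), we can greedily choose $r+3$ indices greater than $1$ with no bad pair, where $r\ge m/(8k)$. We claim that there are $z_1,z_2,z_3\in Y$, four of these indices $i$, and supports $u_i^s\in A_i(z_s)$, such that the three sets $z_s\cup\bigcup_iu_i^s$ are pairwise disjoint. If four indices have internal bundles, simply choose the $z_s$ in different atoms of one color.

Otherwise, $r$ indices have large bundles. By sampling and Markov's inequality, there are disjoint $z_1,\ldots,z_r\in Y$ such that each $z_s$ meets at most an $L^{-1/2}$ fraction of each $A_i(z_{s'})$ with $s'\ne s$. Apply Lemma~\ref{sparse} to the average of the uniform measures on the $r^2$ sets $A_i(z_s)$, with $\eta=1/1000$ and $\beta=r^{-10}$. By the choice of $C_3$, the resulting set $S$ has measure at least $2r^{-0.02}$. So, for at least $r^{1.98}$ pairs $(i,s)$, it contains at least an $r^{-0.02}$ fraction of $A_i(z_s)$. By the K\H ov\'ari--S\'os--Tur\'an theorem, these include all pairs formed by some four values of $i$ and three values of $s$. Choose $u_i^s\in A_i(z_s)\cap S$ at random. It falls in a given component of $S$ with probability at most $r^{-7}$, and meets a given other $z_{s'}$ with probability at most $r^{0.02}L^{-1/2}$. The claim follows.

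Rename the four indices $1,2,3,4$, keeping their order, and fix a point on each $z_s$. For each arc $\sigma$ of $\Gamma_i$, join these points to $\sigma$ by three paths in the sets $z_s\cup u_i^s$, each meeting $\sigma$ only at its end. The paths arrive at $\sigma$ in one of two cyclic orders, which we call the {\em sign} of $\sigma$.

Let $i<i'$, and let $\sigma$ be any arc of $\Gamma_i$. The arcs $\sigma$ and $\sigma_{ii'}$ are disjoint. By (F2), and since the pair is not bad, neither meets the paths chosen for the other. These paths therefore combine into three disjoint paths from $\sigma$ to $\sigma_{ii'}$, so the two signs are opposite.

In particular, $\sigma_{12}$ and $\sigma_{13}$ have equal signs, both being opposite to that of an arc of $\Gamma_1$. Also, $\sigma_{13}$ and $\sigma_{23}$ have equal signs, both being opposite to that of $\sigma_{34}$. But $\sigma_{12}$ and $\sigma_{23}$ have opposite signs, a contradiction.
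\epf

\begin{lemma}\label{step}
Let a sound set $Y$ have a frame of order $j<m$ in $W$. Then $Y$ has disjoint subsets of total size at least $L^{-O(m)}|Y|$, each of which has size at most $2^{-\Delta}n$, or clique number at most $\omega(W)-w/6$, or a frame of order $j+1$ in $W$. The edges between these subsets can be oriented so that all in-degrees are at most $2^{-\Delta}n$, and the out-neighborhood of each $z$ is a union of $\Delta$ sets containing no bundle at $z$.
\end{lemma}

\pf{:} If $j=0$, take the plain dissection. Otherwise, take the $j$ dissections given by Lemma~\ref{geo}. If at least $|Y|/(3m)$ strings escape in one of them, its leaves give the required sets. So assume that the set $U$ of strings cut in every dissection has size at least $|Y|/2$.

For $z\in U$, let $b(z)$ and $e(z)$ be the smallest and the largest level at which $z$ is cut. Put $U_l=\{u\in U:e(u)=l\}$ for $0\le l<\Delta$. Let $a(z)$ be the minimum of $b(z)$ and all $l$ for which $U_l$ contains a bundle at $z$. Set aside each $u\in U_l$ having more than $2^{-2\Delta}n$ neighbors $z$ with $a(z)>l$. By Lemma~\ref{weak1}, at most $|Y|/h$ strings are set aside. They may still serve in bundles.

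Let $D(z)$ be the least power of two which is at least $\max(L^2,e(z)-a(z))$. At the cost of a factor $O(mL)$, we keep only strings for which $D(z)$ has the same value $D$, the level $b(z)$ is attained in the same dissection, and $e(z)$ is attained in the same dissection (the last costs another factor $m$). Put $E=D/1000$. Divide the residues modulo $4D$ into $4000$ equal intervals. At the cost of a constant factor, assume that each of $a(z),b(z),e(z)$ falls into a fixed interval.

Partition the kept strings into {\em windows} according to $\lfloor a(z)/(4D)\rfloor$. If $u$ lies in an earlier window than $z$, then $e(u)<a(z)$. Orient any such edge from $z$ to $u$. This orientation has the required properties, so it suffices to find suitable pairwise anticomplete subsets in each window $Z$.

Within $Z$, each of the three functions varies by at most $E$. Let $a,b,e$ be their minima. The components of $Z$ have size at most $2^{-e}n$. If $D\ge2L^2$, then $e-a>D/2$. So one of the following cases applies.

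{\bf Case 1:} $e\ge b+D/4$. Lemma~\ref{drop} applies directly to $Z$, in the dissection attaining $b(z)$.

{\bf Case 2:} $D<2L^2$. Delete the components $Q$ of $Z$ with $\ell(Q)>|Q|/h^2$, losing at most $h^2\ell(Y)$ strings. To each remaining component larger than $2^{-b-D}n$, apply Lemma~\ref{sparse} with $\eta=1/D$ and $\beta=2^{-D}$. We keep an $L^{-O(\log k)}$ fraction, and all components now have size at most $2^{-b-D}n$. Lemma~\ref{drop} applies again.

{\bf Case 3:} $b\ge a+D/4$. Each $z\in Z$ has a bundle in $U_{a(z)}$, and its members are cut at levels at most $a+E$ in every dissection. Keeping half of $Z$, assume that these bundles are all internal or all large.

If $j=0$, partition $Z$ according to the topmost nodes of level at least $b$. For each part, let $\Gamma_1$ be the union of the cutting strings at the proper ancestors of its node. Together with the bundles, this gives a frame of order one.

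If $j\ge1$, apply Lemma~\ref{geo} to each dissection, with $a+D/8$ in place of $a$. Since $a+D/8+L^2/8\le b$, every $z\in Z$ belongs to one of the nodes considered there. Delete the strings in exceptional nodes, and partition the rest according to their $j$-tuples of nodes. The parts are pairwise anticomplete.

Fix a part and a string $z$ in it. By (ii), there are boundary arcs $\sigma_{1,j+1},\ldots,\sigma_{j,j+1}$, one from each dissection, such that at least a $(2L^2)^{-j}$ fraction of the bundle at $z$ meets all of them. Let $A_{j+1}(z)$ be this subset. Its members lie in $Y$, so they avoid $\Gamma_1,\ldots,\Gamma_j$. By (iii), we can shrink each $A_i(z)$, $i\le j$, by a factor of at most $L^3$, so that either all its members avoid $\sigma_{i,j+1}$, or all are complete to the same one of the cliques of that arc.

There are $L^{O(m)}$ possible choices of arcs and cliques. Keep the strings of the part with the most common choice, and let $\Gamma_{j+1}$ be the union of the chosen arcs. Then (F1) and (F2) hold. If the pair $i<j+1$ is bad, the clique number of $\bigcup_zA_i(z)$ has dropped by at least $w/6$, so (F3) holds too.

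In every case, we keep at least $L^{-O(m)}|Z|-O(m|Y|/h^3)$ strings of $Z$. Summing over the at most $\Delta$ windows completes the proof.
\epf

\pf{ of Lemma~\ref{main}:} The set $V$ is sound. Take its plain dissection in $V$, and let $Z_0$ be the set of strings cut at levels at most $d$. The other undiscarded strings lie in pairwise anticomplete sets of size at most $2^{-d}n$. As $X$ is not $d$-reducible, there are fewer than $|X|/16$ of them. Hence $|Z_0|\ge n/2$.

We maintain a family of disjoint sets $Y$, each with a frame in some $W\supseteq Y$, starting with $Y=W=Z_0$ and the empty frame. At each stage, we leave alone the sets of size at most $2^{-\Delta}n$, delete the other sets that are not sound, and apply Lemma~\ref{full} or Lemma~\ref{step} to the sound ones. Whenever this produces a set of clique number at most $\omega(W)-w/6$, that set becomes its own $W$ and starts again with the empty frame. This can happen at most $6k$ times in succession, so there are at most $(6k+1)(m+1)\le L$ stages.

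At all times, the edges between the sets have an orientation as in Lemma~\ref{weak2}, since $L\Delta\le h^2$. So the sets deleted at one stage have total size at most $h^{110}h^9B\ell(V)\le n/h$. The union $Z_1$ of the final sets therefore satisfies
$$|Z_1|\ge L^{-O(km^2)}n-Ln/h\ge2^{-\sqrt L}n.$$
The final sets have size at most $2^{-\Delta}n$, and all in-degrees are at most $L2^{-\Delta}n$. Thus $Z_1$ spans at most $2L2^{-300d}n^2$ edges.

Apply Lemma~\ref{split} to $Z_1$ with $J=100d$. A component larger than $2^{-100d}n$ and of density at least $c/J^2$ would have too many edges. So half of $Z_1$ forms a set whose components have size at most $2^{-100d}n$. Apply Lemma~\ref{drop} to this set and the plain dissection of $V$, with $b=0$ and $E=d$. We obtain a set $Z_2$ of size at least $c2^{-\sqrt L}|X|$ with
$$\omega(Z_2)\le\omega(X)-w/6\le\left(1-\frac1{6k}\right)\omega(X).$$
It follows that $\pi(Z_2)\ge c2^{-\sqrt L}\exp(\gamma/(6k))\,\pi(X)\ge\pi(X)$. So $X$ is $d$-reducible, a contradiction. This proves Lemma~\ref{main}, and with it Theorem~\ref{thm3}.
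\epf

\noindent{\bf Final Remark:} We have not determined the order of $\log f(n,t)$ for $t=o(\log\log n)$. In that range, Theorem~\ref{thm1} gives $f(n,t)\le(\log n)^{C}$ with $C$ independent of $t$, and we do not claim that this is sharp.

\begin{thebibliography}{99}

\bibitem{CSS} M. Chudnovsky, A. Scott, and P. Seymour, Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings, {\em J. Combin. Theory Ser. B} {\bf 150} (2021).

\bibitem{FP12} J. Fox and J. Pach, String graphs and incomparability graphs, {\em Adv. Math.} {\bf 230} (2012), 1381--1401.

\bibitem{FP14} J. Fox and J. Pach, Applications of a new separator theorem for string graphs, {\em Combin. Probab. Comput.} {\bf 23} (2014), 66--74.

\bibitem{FPS} J. Fox, J. Pach, and A. Suk, Quasiplanar graphs, string graphs, and the Erd\H os--Gallai problem, {\em European J. Combin.} {\bf 119} (2024); arXiv:2112.02378.

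\bibitem{Gr} M. Gromov, Singularities, expanders and topology of maps. Part 2, {\em Geom. Funct. Anal.} {\bf 20} (2010), 416--526.

\bibitem{KW} T. Krawczyk and B. Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, {\em Combinatorica} {\bf 37} (2017), 1139--1179.

\bibitem{LMPT} D. Larman, J. Matou\v sek, J. Pach, and J. T\"or\H ocsik, A Ramsey-type result for convex sets, {\em Bull. London Math. Soc.} {\bf 26} (1994), 132--136.

\bibitem{Lee} J. R. Lee, Separators in region intersection graphs, in: {\em Proc. ITCS 2017}; arXiv:1608.01612.

\bibitem{M} J. Matou\v sek, Near-optimal separators in string graphs, {\em Combin. Probab. Comput.} {\bf 23} (2014), 135--139.

\bibitem{PKK} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter, and B. Walczak, Triangle-free intersection graphs of line segments with large chromatic number, {\em J. Combin. Theory Ser. B} {\bf 105} (2014), 6--10.

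\bibitem{RW} A. Rok and B. Walczak, Outerstring graphs are $\chi$-bounded, {\em SIAM J. Discrete Math.} {\bf 33} (2019), 2181--2199.

\bibitem{To} I. Tomon, String graphs have the Erd\H os--Hajnal property, {\em J. Eur. Math. Soc.} {\bf 26} (2024), 275--287.

\bibitem{Wa} B. Walczak, Triangle-free geometric intersection graphs with no large independent sets, {\em Discrete Comput. Geom.} {\bf 53} (2015), 221--225.

\end{thebibliography}
\end{document}
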